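# Existence of amplitudes from soft theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recursion relations based on soft theorems compute a tree amplitude under two assumptions: that it exists, and that it grows slowly enough at large $z$. We replace both by one necessary and sufficient condition. For massless particles without cubic couplings, of any helicity in $d=4$ or of spin zero in $d\ge4$, an amplitude with $n\ge d+3$ legs and prescribed soft theorems exists if and only if the lower-point amplitudes obey a double-soft identity. This holds at every order in derivatives, for vanishing and non-vanishing soft limits, and the bound on $n$ is sharp. We construct the amplitude recursively and determine its ambiguity. It follows that, for a large class of four-dimensional theories, a soft bootstrap which is consistent at six and seven points is consistent at all multiplicities. We also solve the dilaton soft theorems completely, and prove to all orders a relation between scale and conformal symmetry that had been observed in examples.

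## 1 Introduction

On-shell recursion relations [1] reduce a tree amplitude to amplitudes with fewer legs, provided that it falls off under a complex deformation of the momenta. Amplitudes of effective field theories usually do not. Cheung, Kampf, Novotný, Shen and Trnka [2] showed that vanishing soft limits can make up for this. Luo and Wen [3] extended the method to fermions, and to soft limits which are known but non-zero.

Let us recall the argument. Suppose that the first $\sigma_i$ terms in the soft expansion of leg $i$ are known. One rescales $p_i\to(1-a_iz)p_i$, with $\sum_i a_ip_i=0$, and writes
$$
A_n=\frac1{2\pi i}\oint_{z=0}\frac{dz}{z}\,\frac{A_n(z)}{\prod_i(1-a_iz)^{\sigma_i}}\,. \tag{1.1}
$$
The other residues at finite $z$ follow from factorization and the soft theorems. For an amplitude of mass dimension $m$ with helicities $h_i$, a useful shift exists and there is no pole at infinity if [3,4]
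$$
n\ge d+2\,,\qquad m<\sum_{i=1}^n\Delta_i\,,\qquad \Delta_i=\sigma_i+|h_i|\,. \tag{1.2}
$$

This method has grown into the soft bootstrap. It has been used to survey scalar theories [5,6], particles with spin [4,7,8], further non-vanishing soft theorems [9] and dilaton effective actions [10]. Related uniqueness theorems were given in [11].

These recursion relations presuppose that the amplitude exists. For arbitrary input, the sum of residues may depend on the $a_i$, and then there is no theory. A theory is called consistent when this never happens, for any $n$ [6]. A finite calculation could therefore exclude a theory but not establish one, as stressed in [12,13]. Existence had to come from an independent construction, usually a Lagrangian. Outside the range (1.2), the formula (1.1) does not determine the amplitude at all. For gauge theory and gravity, Schuster and Toro [14] showed by on-shell arguments that BCFW recursion is consistent at every multiplicity. We know of no such result in the literature for soft recursion.

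We obtain three results.

1. For $n\ge d+3$ and any $m$, the amplitude $A_n$ exists exactly when the linear identity (4.6) holds for $A_{n-1}$ and $A_{n-2}$. It is then given by the recursion relation (4.7), which needs no condition at large $z$.
2. For vanishing soft limits with the power counting (5.1), consistency up to $d+3$ points implies consistency at all multiplicities.
3. The dilaton soft theorems are unobstructed at all multiplicities and all orders, in every $d\ge4$, and we list their free parameters. This proves the observations of [10] that the subleading dilaton theorem often follows from the leading one.

Several ingredients are borrowed. The appearance of symmetry algebras in double-soft limits is well known [15–19]. What we add is that, for $n\ge d+3$, these limits are the only obstruction. We describe contact terms by one-particle polynomials modulo momentum conservation, as in [20]. The exceptional terms that we find at low multiplicity are on-shell counterparts of Wess–Zumino terms, whose cohomological origin is explained in [21,22].

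Section 2 fixes the setting. In section 3 we determine which soft limits a polynomial can have, and in section 4 we include poles and obtain the general recursion relation. Sections 5 and 6 treat vanishing soft limits and the dilaton. Section 7 discusses what remains open.

## 2 Tree amplitudes and soft theorems: a review

We consider finitely many massless species with no three-point amplitudes. Either $d=4$ and the helicities are arbitrary, or $d\ge4$ and all particles are scalars. Fermionic legs are dressed with anticommuting constants, so that their signs need not be displayed. We write $P=\sum_ip_i$, $P_I=\sum_{i\in I}p_i$ and $s_{ij}=2p_i\cdot p_j$.

Let $V_i$ be the space of polynomials in the variables of leg $i$. In the first setting these are the polynomials in $\lambda_i,\tilde\lambda_i$ of helicity $h_i$. In the second they are the polynomials in $p_i$ modulo $p_i^2$. A monomial is a wave function, $\tilde\lambda_i^{2h_i}$ or $\lambda_i^{-2h_i}$, times $\ell$ factors of $p_i$. We call $\ell$ its level, and its mass dimension is $\ell+|h_i|$. The soft limit $p_i\to\tau p_i$ is taken at fixed wave function, so it multiplies level $\ell$ by $\tau^\ell$.

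Let $X_k$ be the variety $P=0$ in the space of $k$ complex on-shell legs. We need three kinematic facts.

**(F1)** The codimension of $X_k$ is $d$ for $k\ge3$, is $d-1$ for $k=2$, and is at least $d-2$ for $k=1$.

**(F2)** For $k\ge4$, a polynomial vanishing at generic points of $X_k$ lies in the ideal generated by $P^\mu$. A rational function on $X_k$ without poles in codimension one is a polynomial.

**(F3)** Let $k\ge5$ and $2\le|I|\le k-2$. At a generic point of any component of $P_I^2=0$ in $X_k$, no other channel is on shell. Moreover $P_I\ne0$ there, and $P_I$, $P_{I^c}$ are independent coordinates on the space of on-shell legs.

The case $k=1$ of (F1) is immediate. For $k\ge2$, the differential of $P$ has rank $d$ away from a degenerate locus. For spinors this is where all $\lambda$'s are parallel and all $\tilde\lambda$'s are parallel, which has dimension $2k+1$ in $X_k$. For vectors it consists of the collinear configurations, of dimension $d+k-3$, and we also set aside the copies of $X_{k-1}$ where a momentum vanishes. Counting dimensions gives (F1). It also shows that, for $k\ge4$, $X_k$ is a complete intersection which is smooth in codimension one. By Serre's criterion [23] it is normal, and being a cone it is irreducible. This gives (F2).

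In (F3), the locus $P_I=0$ has codimension at least $d-1$. A generic point is therefore a pair of generic configurations, with $|I|+1$ and $|I^c|+1$ legs, joined along a non-zero null momentum $K$. Neither is degenerate, which gives the statement about coordinates. A channel contained in one side is a non-zero invariant of that side. Any other channel has momentum $x+y$, where $x$ and $y$ are proper partial sums in $I$ and $I^c$. Taking $|I^c|\ge3$, we have $y\cdot K\ne0$, while $x$ is not parallel to $K$. A null rotation of $I^c$ about $K$ then changes $x\cdot y$, so $(x+y)^2$ cannot vanish identically.

An *amplitude* is a Lorentz invariant rational function on $X_n$ with the correct helicities and statistics. Its only singularities are simple poles at $P_I^2=0$, for $3\le|I|\le n-3$, with residues $\sum A_LA_R$. It may be a formal sum of terms of different mass dimension, in which case equations hold dimension by dimension.

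Factorization alone can always be satisfied. Assume inductively that $A_4,\dots,A_{n-1}$ are sums of tree diagrams with polynomial vertices. A vertex is continued off shell by writing it in terms of momenta and wave functions, and the propagator between wave functions is $p^{\otimes 2|h|}/p^2$. Let $T_n$ be the sum of the $n$-point trees made from these vertices. It has the correct residues, so by (F2) the general amplitude is
$$
A_n=T_n-b\,, \tag{2.1}
$$
with $b$ a polynomial. This polynomial supplies the next vertex.

We write soft theorems for $\mathcal A_n=\delta^d(P)A_n$, in the form
$$
\mathcal A_n(\tau p_i)=\sum_{\ell=0}^{\sigma_i-1}\tau^\ell\,\mathcal S_i^{(\ell)}\mathcal A_{n-1}+O(\tau^{\sigma_i})\,,\qquad n\ge4\,. \tag{2.2}
$$
Here $\mathcal A_3=0$, and $\sigma_i=0$ for a species without a soft theorem. The delta function is expanded too, and the equation holds near generic points of each component of $X_{n-1}$. Such expressions are ordinary distributions for real kinematics in signature $(2,d-2)$. Real points are Zariski dense in all the loci that we use, so nothing is lost by working there.

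The soft factor $\mathcal S_i^{(\ell)}$ is Lorentz invariant and of level $\ell$ in leg $i$. It is the sum over hard legs of a one-particle differential operator $\mathsf S$ with polynomial coefficients, which may change the species. We require two properties.

* **(S1)** Like any symmetry generator of the free theory, $\mathsf S$ preserves the sum over on-shell states. That is, $(\mathsf Sf)\star g+f\star(\mathsf Sg)=0$ for test functions, where $f\star g=\sum\int d^dK\,\delta(K^2)f(-K)g(K)$.
* **(S2)** The right side of (2.2) conserves momentum: it is annihilated by the total momentum, including $\tau p_i$, up to $O(\tau^{\sigma_i})$.

Both hold trivially for vanishing soft limits. They also hold for soft factors which rotate flavours, and for the dilaton.

## 3 Contact terms from soft limits

We first ask when a polynomial with given soft limits exists, and how far it is unique. Lorentz invariance is not assumed in this section.

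Let $U_i\subset V_i$ be the span of the levels $\ell\ge\sigma_i$. The finite-dimensional space $Q_i=V_i/U_i$ holds the terms fixed by the soft theorem. Put $U=\bigotimes_iU_i$ and $Q=\bigotimes_iQ_i$. A contact term is *manifestly soft* if it has a representative in $U$, that is, with at least $\sigma_i$ explicit momenta on every leg. Define
$$
C^r=\bigoplus_{|S|=r}\ \bigotimes_{i\in S}Q_i\otimes\bigotimes_{i\notin S}V_i\,. \tag{3.1}
$$
Let $\pi:C^r\to C^{r+1}$ be the alternating sum of the truncations $V_i\to Q_i$. This complex is the tensor product of $n$ surjections, so
$$
0\to U\to C^0\xrightarrow{\pi}C^1\xrightarrow{\pi}\cdots\xrightarrow{\pi}C^n=Q\to0 \tag{3.2}
$$
is exact.

Momentum conservation replaces each space $M$ by $\bar M=M/\sum_\mu P^\mu M$, and the sequence
$$
\bar U\to\bar C^0\to\bar C^1\to\bar C^2 \tag{3.3}
$$
need not be exact. Here $\bar C^0$ is the space of contact terms, while $\bar C^1$ and $\bar C^2$ record their single and double soft expansions.

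To be precise, let $n-|S|\ge4$. Then a polynomial $c$ has zero image in the summand $S$ of $\bar C^{|S|}$ if and only if all Taylor coefficients of $\delta^d(P)c$ of order less than $\sigma_i$ in each $i\in S$ vanish. One direction is clear. For the other, take a term of $c$ of lowest total level in these legs, within this range. It vanishes on $X_{n-|S|}$, so by (F2) it is a multiple of $P-P_S$. Modulo $P$ it equals terms of higher level, and we repeat the step until nothing is left in the range.

Let $\mathcal H^0$ and $\mathcal H^1$ be the cohomology of (3.3) at $\bar C^0$ and $\bar C^1$. The first is the space of contact terms with vanishing soft limits, modulo manifestly soft ones. The second is the space of pairwise compatible soft data, modulo those that come from a contact term.

To compute them, let $E=\mathbb C^d$ and let $\partial:\Lambda^qE\otimes M\to\Lambda^{q-1}E\otimes M$ be contraction with $P$. Its homology $H_q(M)$ is the Koszul homology. We have $H_0(M)=\bar M$, and $H_q(M)=0$ for $q>d$. We use the following standard theorem [23]: in a Cohen–Macaulay ring, if $d$ elements vanish on a locus of codimension $\kappa$, their Koszul homology is zero for $q>d-\kappa$.

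The ring of $k$ on-shell legs is a polynomial ring or a complete intersection, hence Cohen–Macaulay. A product of $k$ spaces $V_i$ is a direct summand of it. By (F1), the homology of this product vanishes for $q>\max(3-k,0)$. The same is true after tensoring with some of the $Q_i$. Indeed, they have a finite filtration by level, and their momenta act as zero on the successive quotients. Hence
$$
H_q(C^r)=0\qquad\text{if}\quad q\ge1\,,\quad r<n\,,\quad n-r+q\ge4\,. \tag{3.4}
$$

Now split (3.2) into short exact sequences $0\to Z^r\to C^r\to Z^{r+1}\to0$, with $Z^0=U$ and $Z^n=Q$. Since $M\mapsto\bar M$ is right exact, the quotient of $\bar C^r$ by the image of the preceding term is $\bar Z^{r+1}$. The long exact sequences of Koszul homology then give
$$
\mathcal H^r=\ker\big(\bar Z^{r+1}\to\bar C^{r+1}\big)\cong H_1(Z^{r+2})\cong H_2(Z^{r+3})\cong\dots\cong H_{n-r-1}(Q)\,.
$$
These steps use $H_1(C^{r+1})=0$, and $H_q(C^{r+q+1})=H_{q+1}(C^{r+q+1})=0$ for $1\le q\le n-r-2$. All of them follow from (3.4) when $n\ge r+5$. We conclude that
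$$
\mathcal H^0\cong H_{n-1}(Q)\quad(n\ge5)\,,\qquad\quad \mathcal H^1\cong H_{n-2}(Q)\quad(n\ge6)\,. \tag{3.5}
$$
These isomorphisms respect Lorentz transformations. They also respect permutations of identical legs, which act on $C^n=Q$ with an extra factor of their sign, because $\pi$ is alternating.

In particular, *for $n\ge d+2$ every contact term with vanishing soft limits is manifestly soft, and for $n\ge d+3$ all pairwise compatible soft data come from a contact term.* A manifestly soft term has dimension at least $\sum_i\Delta_i$. The first statement therefore contains the criterion (1.2) and the valency bound of [5], and it identifies the ambiguity when (1.2) fails.

For $n\ge d+3$ the contact term can be written down. Let $c^{(0)}\in C^1$ represent compatible data, and choose $c^{(q)}\in\Lambda^qE\otimes C^{q+1}$ successively so that
$$
\pi c^{(q)}=\partial c^{(q+1)}\,,\qquad q=0,\dots,d\,,\qquad c^{(d+1)}=0\,. \tag{3.6}
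$$
For $q=0$ this is the compatibility condition. For $q\ge1$ we have $\partial\pi c^{(q)}=\pi^2c^{(q-1)}=0$, and $H_q(C^{q+2})=0$ provides a solution.

Let $u_i$ project $V_i$ onto $U_i$ and annihilate $Q_i$. Let $\iota_i$ embed $Q_i$ in $V_i$ as the low levels and annihilate $V_i$. The operator $\eta=\sum_iu_1\cdots u_{i-1}\iota_i$ satisfies $\pi\eta+\eta\pi=1-u_1\cdots u_n$, which is the identity on $C^r$ for $r\ge1$.

Starting from $b^{(d+1)}=0$, put $b^{(q)}=\eta\,(c^{(q)}-\partial b^{(q+1)})$. By (3.6) and descending induction, the bracket is $\pi$-closed, so it equals $\pi b^{(q)}$. Thus
$$
b=b^{(0)}=\sum_{q=0}^d\eta\,(-\partial\eta)^q\,c^{(q)} \tag{3.7}
$$
satisfies $\pi b=c^{(0)}$ modulo $P$, as required.

As a simple example, take scalars with $\sigma_i=1$. Then $Q=\mathbb C$ and $H_{n-1}(Q)=\Lambda^{n-1}E$. This contains a Lorentz singlet only for $n=d+1$, where it is the Wess–Zumino–Witten vertex $\epsilon(p_1,\dots,p_d)$.

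## 4 Amplitudes with general soft theorems

Let $n\ge6$, and suppose that $A_4,\dots,A_{n-1}$ obey (2.2). We look for a polynomial $b$ such that (2.1) obeys it too.

We first show that $\mathcal T_n=\delta^d(P)T_n$ violates each soft theorem only by a polynomial $c_i$:
$$
\mathcal T_n(\tau p_i)-\sum_{\ell<\sigma_i}\tau^\ell\mathcal S^{(\ell)}_i\mathcal A_{n-1}=\delta^d(P)\,c_i+O(\tau^{\sigma_i})\,. \tag{4.1}
$$
As there are no cubic vertices, no propagator is identically singular at $\tau=0$. Each Taylor coefficient on the left is therefore polynomial in leg $i$. It can be singular only at $P_I^2=0$, where $I$ and $I'$ split the $n-1$ hard legs into sets of at least two.

Consider a generic point of such a hypersurface. By (F3), the only singular propagators of $T_n$ there carry the momenta $P_{I\cup i}$ and $P_{I'\cup i}$. No tree contains both, since leg $i$ would sit on a cubic vertex between them. The discontinuity, obtained by replacing the singular propagator with a delta function, is thus
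$$
\operatorname{Disc}\mathcal T_n=\mathcal A(I,i,\cdot)\star\mathcal A(\cdot,I')+\mathcal A(I,\cdot)\star\mathcal A(\cdot,I',i)\,. \tag{4.2}
$$
We expand the right side using the soft theorems of the lower-point amplitudes. The terms in which $\mathsf S$ acts on the exchanged particle cancel by (S1). This property applies because, by (F3), each factor becomes a test function of the exchanged momentum after smearing over its hard legs.

The remaining terms add up to $\sum_\ell\tau^\ell\mathcal S_i^{(\ell)}\operatorname{Disc}\mathcal A_{n-1}$. So the left side of (4.1) has no discontinuity below order $\tau^{\sigma_i}$.

By (S2), its lowest non-zero coefficient is annihilated by the total hard momentum. It is therefore a delta function times a rational function $f$ on $X_{n-1}$. A pole of $f$ of any order would give a discontinuity, so $f$ is a polynomial by (F2). We subtract $\delta^d(P)f$, with its power of $\tau$, and go on to the next order. This proves (4.1).

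The problem is now that of section 3, since we need $\pi b=(c_1,\dots,c_n)$ in $\bar C^1$. It remains to find when the $c_i$ are pairwise compatible.

Take two legs with $\sigma_i,\sigma_j\ge1$, and rescale them by $\tau_i,\tau_j$. Let $G_{\alpha\beta}$ be the coefficient of $\tau_i^\alpha\tau_j^\beta$ in $\delta^d(P)(c_j-c_i)$. Compatibility means that $G_{\alpha\beta}=0$ for $\alpha<\sigma_i$ and $\beta<\sigma_j$. If $P'$ is the sum of the other $n-2$ momenta, momentum conservation reads
$$
P'^\mu G_{\alpha\beta}+p_i^\mu G_{\alpha-1,\beta}+p_j^\mu G_{\alpha,\beta-1}=0\,.
$$
The vectors $p_i$ and $p_j$ are linearly independent. It is therefore enough that the top coefficient $G_{\sigma_i-1,\sigma_j-1}$ vanishes.

Let $J_i$ extract the coefficient of $\tau_i^{\sigma_i-1}$ from a Laurent expansion, and abbreviate $\mathcal S_i=\mathcal S_i^{(\sigma_i-1)}$. Using (4.1) for the two orders of limits gives
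$$
G_{\sigma_i-1,\sigma_j-1}=(J_iJ_j-J_jJ_i)\,\mathcal T_n-J_i\mathcal S_j\mathcal A_{n-1}+J_j\mathcal S_i\mathcal A_{n-1}\,, \tag{4.3}
$$
where $\mathcal S_j$ acts on the amplitude with leg $j$ removed.

The two limits commute on trees that are regular at $\tau_i=\tau_j=0$. Every other tree has exactly one singular propagator. Its momentum is $K=\tau_ip_i+\tau_jp_j+p_k$ for some $k$, and
$$
K^2=\tau_is_{ik}+\tau_js_{jk}+\tau_i\tau_js_{ij}\,. \tag{4.4}
$$
The operation $J_iJ_j$ is an integral over a torus with $|\tau_j|\ll|\tau_i|$, and $J_jJ_i$ is one with $|\tau_i|\ll|\tau_j|$. They differ by the residue in $\tau_i$ at $K^2=0$, where the trees factorize. Hence $(J_iJ_j-J_jJ_i)\mathcal T_n=\mathcal W_{ij}\mathcal A_{n-2}$, with $\mathcal W_{ij}=\sum_{k\ne i,j}w_k$ and
$$
(w_kf)(p_k)=\operatorname*{Res}_{\tau_j=0}\ \sum_{\rm states}\frac{A_4(\tau_ip_i,\tau_jp_j,p_k,-K)\,f(K)}{\tau_i^{\sigma_i}\tau_j^{\sigma_j}\,(s_{ik}+\tau_js_{ij})}\,,\qquad
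\tau_i=-\frac{\tau_js_{jk}}{s_{ik}+\tau_js_{ij}}\,. \tag{4.5}
$$
This is a one-particle differential operator fixed by the four-point amplitudes. The $c_i$ are compatible if and only if, for all such pairs of legs,
$$
\boxed{\ \mathcal W_{ij}\,\mathcal A_{n-2}=J_i\mathcal S_j\,\mathcal A_{n-1}-J_j\mathcal S_i\,\mathcal A_{n-1}\ } \tag{4.6}
$$

When (4.6) holds, the $c_i$ define a class in $\mathcal H^1$, and $b$ exists exactly when this class is zero. The data are invariant under Lorentz transformations and permutations of identical legs, so the class is invariant too. Any solution $b$ can be made invariant by averaging over permutations and over the compact form of the Lorentz group. We denote this average by $\langle\,\cdot\,\rangle$. Together with (3.5) and (3.7), this proves our main result.

**Result 1.** *Let $n\ge6$, and let $A_4,\dots,A_{n-1}$ be amplitudes obeying (2.2). The identity (4.6) is necessary for an amplitude $A_n$ obeying (2.2) to exist. If it holds, the only further obstruction is an invariant element of $H_{n-2}(Q)$. For $n\ge d+3$ the identity is sufficient, and the general solution is*
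$$
A_n=T_n-\Big\langle\sum_{q=0}^d\eta\,(-\partial\eta)^q\,c^{(q)}\Big\rangle+B_n\,. \tag{4.7}
$$
*Here $c^{(0)}=(c_1,\dots,c_n)$ is given by (4.1), the other $c^{(q)}$ by (3.6), and $B_n$ is an arbitrary invariant, manifestly soft contact term.*

No bound on the mass dimension has been used. If (1.2) holds as well, then $B_n=0$ and the contour argument (1.1) applies to the amplitude just constructed. The sum of residues of [3] is then guaranteed to be local and independent of the $a_i$.

Often the difference of the two sides of (4.6) is a generator of the Poincaré group, or of a compact internal symmetry of the soft theorems, acting on $\mathcal A_{n-2}$. We can then average over the internal group at each step, so that (4.6) holds at all later steps. In this case every symmetric solution known up to $d+2$ points extends to all multiplicities, at all orders in derivatives.

We close with an example showing that the bound $n\ge d+3$ cannot be lowered. Take scalars $\phi^1,\dots,\phi^{d+3}$ with $\sigma=1$. Let the soft factor of $\phi^1$ be the rotation of $\phi^2$ into $\phi^3$, and let the other soft factors vanish. Let the only non-zero amplitude with at most $d+1$ legs be
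$$
A_{d+1}(\phi^2,\phi^4,\phi^5,\dots,\phi^{d+3})=\epsilon(p_1,\dots,p_d)\,.
$$
It vanishes in every soft limit, so (2.2) holds up to $d+1$ points, and both sides of (4.6) vanish at $n=d+2$.

Now consider the part of $A_{d+2}(\phi^1,\phi^3,\phi^4,\dots,\phi^{d+3})$ of dimension $d$. It is a polynomial with Adler zeros in $d+1$ legs. Section 3, applied with $\sigma=0$ on the first leg, shows that it vanishes. But the soft theorem of $\phi^1$ requires it to have a non-zero limit. So no amplitude exists.

## 5 Amplitudes with vanishing soft limits

When all soft factors vanish, (4.6) becomes the Ward identity $\mathcal W_{ij}\mathcal A_{n-2}=0$. We now show that it can become automatic, with no knowledge of which symmetry $\mathcal W_{ij}$ generates.

We use the power counting of [5], in which $A_n$ has dimension $m_n=2+\rho(n-2)$, and we assume
$$
\Delta_i>\rho\ \ \text{for every species}\,,\qquad \Delta_i\le\rho+1\ \ \text{for every species with }\sigma_i\ge1\,. \tag{5.1}
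$$
The first inequality makes (1.2) hold at large $n$. For scalars, the second is the bound $\sigma\le\rho+1$ found in [5]. This class includes pions coupled to fermions and photons ($\rho=0$), Dirac–Born–Infeld scalars with Goldstinos ($\rho=1$), and special Galileons ($\rho=2$), with any number of flavours.

Let $n\ge d+4$, and suppose that all lower amplitudes exist. If $A_4=0$, then $\mathcal W_{ij}=0$ and there is nothing to prove. Otherwise $m_4=2+2\rho$ is an integer. The smallest $\Delta_i$ in the spectrum, which we call $\Delta$, then satisfies $\Delta\ge\rho+\frac12$. Since $n-2>4$,
$$
m_n<(n-2)\,\Delta\,. \tag{5.2}
$$

Suppose that some $G_{\alpha\beta}$ with $\alpha<\sigma_i$ and $\beta<\sigma_j$ is non-zero, and choose one with the least $\alpha+\beta$. Then $G_{\alpha\beta}=\delta^d(P')\,g$. For fixed generic legs $i$ and $j$, the function $g$ is a non-zero polynomial on $X_{n-2}$ of dimension at most $m_n$.

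The derivation of (4.5) applies to every coefficient, so also
$$
G_{\alpha\beta}=\sum_{k\ne i,j}w^{\alpha\beta}_k\mathcal A_{n-2}\,. \tag{5.3}
$$
Here $w_k^{\alpha\beta}$ is (4.5) with $\sigma_i,\sigma_j$ replaced by $\alpha+1,\beta+1$. It is homogeneous of dimension $\alpha+|h_i|$ in leg $i$, and of dimension $\beta+|h_j|$ in leg $j$. It therefore raises the dimension in leg $k$ by
$$
m_4-2-(\alpha+|h_i|)-(\beta+|h_j|)\ \ge\ 2\rho+2-\Delta_i-\Delta_j\ \ge\ 0\,. \tag{5.4}
$$

Now scale a third momentum $p_l$ by $\varepsilon$, this time scaling each of its spinors by $\sqrt\varepsilon$. Whatever the species of this leg, $\mathcal A_{n-2}=O(\varepsilon^\Delta)$. The operators in (5.3) with $k\neq l$ do not act on this leg, and by (5.4) the one with $k=l$ cannot lower the power of $\varepsilon$.

Thus $g$ has in every leg a soft degree $\sigma_l'$ with $\sigma'_l+|h_l|\ge\Delta$. It has at least $d+2$ legs, so by section 3 it is manifestly soft for these degrees. Its dimension is then at least $(n-2)\Delta$, contradicting (5.2). The Ward identity holds, and Result 1 provides $A_n$. Induction on $n$ gives the following.

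**Result 2.** *For vanishing soft limits obeying (5.1), if the amplitudes exist up to $d+3$ points, they exist at all multiplicities.*

In four dimensions the whole bootstrap thus reduces to two finite problems. One must find $A_6$, and one must check $\mathcal W_{ij}\mathcal A_5=0$. If $A_5=0$, the six-point test alone decides.

As an illustration, consider the Akulov–Volkov amplitude $A_4(1^+,2^-,3^+,4^-)=s_{13}[13]\langle24\rangle$, for which $\rho=1$, $\sigma=1$ and $\Delta=3/2$. The denominator in (4.5) is $-\tau_j^2s_{jk}$. For soft legs of equal helicity, $A_4=O(\tau_j^2)$ and $w_k=0$.

For soft legs $i^+$ and $j^-$, the Mandelstam factor in $A_4$ is $\pm\tau_js_{jk}+O(\tau_j^2)$. So $w_k$ is multiplication by a constant times $[ik]\langle jk\rangle$. The constant is the same for both helicities of $k$, since the six-point amplitude exists [3] and (4.6) is necessary. Hence $\mathcal W_{ij}\propto\langle j|P'|i]$, the supersymmetry anticommutator familiar from [16]. By Result 2, the six-point amplitude of [3] already guarantees all the others, with no appeal to the action.

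## 6 Dilaton amplitudes to all orders

We turn to a single dilaton in $d\ge4$, with its vacuum expectation value absorbed into the normalization. Its soft theorem [24–26] has $\sigma=2$, $\mathcal S_i^{(0)}=\mathcal D$ and $\mathcal S_i^{(1)}=p_i\cdot\mathcal K$, where
$$
\mathcal D=\sum_k\Big(p_k\cdot\partial_k+\frac{d-2}2\Big)\,,\qquad
\mathcal K_\mu=\sum_k\Big[\Big(p_k\cdot\partial_k+\frac{d-2}2\Big)\partial_{k\mu}-\frac12p_{k\mu}\partial_k^2\Big]\,. \tag{6.1}
$$
These are the conformal generators of a free scalar, so they satisfy (S1) and $[\mathcal K_\mu,\mathcal K_\nu]=0$. Let $B$ be a Lorentz invariant function of hard momenta with sum $P'$. The product rule gives
$$
(\mathcal D+\tau p_i\cdot\mathcal K)\,\delta^d(P')B=\delta^d(P'+\tau p_i)\,(\mathcal D-d+\tau p_i\cdot\mathcal K)B+O(\tau^2)\,. \tag{6.2}
$$
This verifies (S2), and returns the form of the theorem used in [3]. We also need the action on level two of a single leg. For symmetric traceless $B_{\nu\kappa}$,
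$$
\mathcal K_\mu\,(p^\nu p^\kappa B_{\nu\kappa})=d\,B_{\mu\nu}\,p^\nu\,. \tag{6.3}
$$

We begin with four and five points. The amplitude $A_4$ is a polynomial in $e_2$ and $e_3$, where $e_r=s^r+t^r+u^r$. Its soft theorem says only that there is no constant term. We claim that every such $A_4$ has a five-point partner.

For $A_4=e_r$ with $r=2,3$, use the representative $B=\frac12\sum_{k<l\le4}s_{kl}^r$. Then $(\mathcal D-d)B=(2r+d-4)B$. The vector $\mathcal K_\mu B$ is proportional to $\sum_{k<l}(p_k+p_l)_\mu s_{kl}^{r-1}$, which vanishes on $X_4$. A solution is therefore
$$
A_5=\frac{2r+d-4}2\sum_{k<l\le5}s_{kl}^r\,. \tag{6.4}
$$
For $d=6$ the two coefficients are $3$ and $4$. This agrees with the amplitudes of [27] quoted in [3], in units where $2f^2=1$.

All other terms of $A_4$ have degree at least four in $s,t,u$. Quadratic polynomials are spanned by $s^2=s_{12}s_{34}$, $t^2=s_{13}s_{24}$ and $u^2=s_{14}s_{23}$. These terms therefore have a symmetric representative $B$ with at least two momenta on each leg. Let $p^\mu p^\nu B_{\mu\nu}$ be its level-two part in one leg, and put
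$$
A_5=\sum_{i=1}^5(\mathcal D-d+p_i\cdot\mathcal K)\,B(\hat\imath)-d\sum_{i<j}p_i^\mu p_j^\nu\,B_{\mu\nu}(\hat\imath,\hat\jmath)\,, \tag{6.5}
$$
where a hat marks an omitted leg.

Let leg $i$ be soft. The $i$-th term of the first sum is the required limit. By (6.3), the $j$-th term is $d\,p_i^\mu p_j^\nu B_{\mu\nu}+O(p_i^2)$, and the second sum cancels it. All remaining terms are $O(p_i^2)$. This proves the claim.

For $n\ge6$ we must check (4.6). Consider $J_i\,(p_j\cdot\mathcal K)\mathcal A_{n-1}$. The part of $\mathcal K$ acting on the hard legs commutes with $J_i$, and we use the soft theorem for leg $i$. The part acting on leg $i$ picks out the level-two term $p_i^\mu p_i^\nu\mathcal B_{\mu\nu}$ of $\mathcal A_{n-1}$. Thus
$$
J_i\mathcal S_j\mathcal A_{n-1}=(p_j\cdot\mathcal K)(p_i\cdot\mathcal K)\,\mathcal A_{n-2}+d\,p_i^\mu p_j^\nu\mathcal B_{\mu\nu}\,.
$$
This is symmetric in $i$ and $j$, so the right side of (4.6) vanishes. Consecutive soft dilaton limits were studied in [18].

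On the left side, the denominator of (4.5) is of order $\tau_j^4$. At $K^2=0$ we have $e_3=O(\tau_j^4)$ and $e_2=-2\tau_i\tau_js_{ik}s_{jk}+O(\tau_j^4)$. Only the term $\gamma\,e_2$ of $A_4$ which is linear in $e_2$ has a residue, and
$$
w_kf=\operatorname*{Res}_{\tau_j=0}\frac{2\gamma\,s_{ik}\,f(K)}{\tau_j^2}=2\gamma\,(s_{ik}\,p_j-s_{jk}\,p_i)\cdot\partial_kf\,. \tag{6.6}
$$
The sum over $k$ is a Lorentz generator, which annihilates $\mathcal A_{n-2}$. So (4.6) always holds.

It remains to find the invariant parts of the two groups in (3.5). Here $Q_i=\mathbb C\oplus E$. Because of the extra sign, Bose symmetry selects $\Lambda^n(\mathbb C\oplus E)=\Lambda^{n-1}E\oplus\Lambda^nE$. The only non-zero part of the Koszul differential is
$$
\partial:\ \Lambda^qE\otimes\Lambda^{n-1}E\to\Lambda^{q-1}E\otimes\Lambda^nE\,, \tag{6.7}
$$
which moves one vector from the first factor to the second.

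The Lorentz singlets in $\Lambda^qE\otimes\Lambda^rE$ are the metric contraction, for $q=r\le d$, and the epsilon tensor, for $q+r=d$. The map (6.7) takes each epsilon tensor with $q\geq1$ to a non-zero multiple of the next. These singlets therefore contribute nothing to the homology for $q\ge1$.

For $q=n-2$ there is no metric singlet, so there is no obstruction. For $q=n-1$ there is exactly one if $n\le d+1$. It is closed, since its image would be a parity-even singlet in $\Lambda^{n-2}E\otimes\Lambda^nE$. It is not exact, since it lies in the source of (6.7).

This class is represented by the Galileon vertex $\det(p_k\cdot p_l)_{k,l<n}$. Indeed, that vertex is symmetric and $O(\tau^2)$ in each leg, while its dimension $2n-2$ is too low for it to be manifestly soft. Result 1 now gives the full solution.

**Result 3.** *In any $d\ge4$, every solution $A_4,\dots,A_N$ of the dilaton soft theorems extends to all multiplicities. The general solution is parametrized by the following data, among which there are no relations:*

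* *a polynomial $A_4(e_2,e_3)$ without constant term;*
* *one Galileon coefficient for each $5\le n\le d+1$;*
* *for each $n\ge5$, an arbitrary invariant contact term with at least two momenta on every leg.*

The recursion relations of [3,10] bound the number of parameters from above, and conformally invariant actions [27,28] provide solutions. Result 3 gives the exact set of solutions at every order.

Finally we consider scale versus conformal symmetry. Bianchi, Guerrieri, Huang, Lee and Wen [10] made two observations. In their examples, amplitudes determined recursively from the leading soft theorem alone also obeyed the subleading one. They also found, up to order $s^{11}$, that at five points the leading theorem implies the subleading one. A related statement for four-point amplitudes appears in [29]. We can now prove both observations to all orders.

For $\sigma=1$, Bose symmetry selects $\Lambda^n\mathbb C=0$ in (3.5). Hence a symmetric polynomial with Adler zeros and $n\ge5$ legs is manifestly soft, and has dimension at least $n$. The leading theorem therefore determines the terms with $m<n$. By induction, it also forces every amplitude to start at dimension four or more. A pole term has dimension $m_L+m_R-2$, so it involves only terms of lower dimension than its own.

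Now suppose that the amplitudes $A_n$ obey the leading theorem. Fix $M$, and suppose that their terms of dimension $m$ obey the subleading theorem whenever $n\le m\le M$. We construct a solution $A_n'$ of both theorems which agrees with $A_n$ up to dimension $M$.

Start with $A_4'=A_4$. At each later step, Result 3 supplies some $A_n'$. Up to dimension $M$, the difference $A_n-A_n'$ is a polynomial with Adler zeros, so it has only terms with $m\ge n$. By hypothesis these terms are $O(\tau^2)$, and we may absorb them into $A_n'$. Therefore, *if the subleading theorem holds for the inputs $n\le m\le M$ of the leading recursion, it holds up to dimension $M$ at every multiplicity.*

At five points no hypothesis on the inputs is needed, provided that $A_5$ is a polynomial in the $s_{ij}$. Subtract the solution given by (6.4) and (6.5). The difference has an Adler zero, so its next term is $\tau\,p_5\cdot v$, with $v$ symmetric in the four hard legs. By $O(d)$ covariance, $v=\sum_{k=1}^4v_k(s,t)\,p_k$ at generic points.

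The permutations $(12)(34)$, $(13)(24)$ and $(14)(23)$ leave $s$ and $t$ fixed. Averaging over them and the identity gives $v\propto p_1+p_2+p_3+p_4=0$. Hence *for parity-even five-point amplitudes, the leading theorem implies the subleading one at every order.*

## 7 Conclusions

We have found when the data entering soft recursion relations belong to an amplitude. For $n\ge d+3$, the double-soft identity (4.6) is the only condition, and manifestly soft vertices are the only freedom. Neither statement depends on the behaviour at large $z$. At lower multiplicity, the additional obstructions and parameters lie in the finite-dimensional spaces (3.5). For the theories (5.1), this makes the soft bootstrap a finite test which can establish the existence of a tree-level S-matrix. For the dilaton, it gives the complete solution of the soft theorems.

We have assumed massless particles and no cubic couplings. The massive two-scalar model of [3] is therefore not covered, and neither are gauge theory and gravity. Their soft limits are singular, and section 4 would have to include consecutive emissions from one leg.

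A second open case is that of theories outside (5.1) in which $\mathcal W_{ij}$ generates an unbroken supersymmetry. Result 1 applies to them, but a supersymmetric choice of $B_n$ cannot be obtained by averaging. Replacing translations by supertranslations in section 3 may be a way to decide when such a choice exists.

## References

[1] R. Britto, F. Cachazo, B. Feng and E. Witten, *Direct proof of tree-level recursion relation in Yang-Mills theory*, hep-th/0501052.

[2] C. Cheung, K. Kampf, J. Novotný, C.-H. Shen and J. Trnka, *On-shell recursion relations for effective field theories*, arXiv:1509.03309.

[3] H. Luo and C. Wen, *Recursion relations from soft theorems*, arXiv:1512.06801.

[4] H. Elvang, M. Hadjiantonis, C. R. T. Jones and S. Paranjape, *Soft bootstrap and supersymmetry*, arXiv:1806.06079.

[5] C. Cheung, K. Kampf, J. Novotný, C.-H. Shen and J. Trnka, *A periodic table of effective field theories*, arXiv:1611.03137.

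[6] I. Low and Z. Yin, *Soft bootstrap and effective field theories*, arXiv:1904.12859.

[7] C. Cheung, K. Kampf, J. Novotný, C.-H. Shen, J. Trnka and C. Wen, *Vector effective field theories from soft limits*, arXiv:1801.01496.

[8] K. Kampf, J. Novotný, F. Přeučil and J. Trnka, *Multi-spin soft bootstrap and scalar-vector Galileon*, arXiv:2104.10693.

[9] K. Kampf, J. Novotný, M. Shifman and J. Trnka, *New soft theorems for Goldstone boson amplitudes*, arXiv:1910.04766.

[10] M. Bianchi, A. L. Guerrieri, Y.-t. Huang, C.-J. Lee and C. Wen, *Exploring soft constraints on effective actions*, arXiv:1605.08697.

[11] L. Rodina, *Scattering amplitudes from soft theorems and infrared behavior*, arXiv:1807.09738.

[12] H. Elvang, *Bootstrap and amplitudes: a hike in the landscape of quantum field theory*, arXiv:2007.08436.

[13] M. A. Mojahed and T. Brauner, *Nonrelativistic effective field theories with enhanced symmetries and soft behavior*, arXiv:2201.01393.

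[14] P. Schuster and N. Toro, *Constructing the tree-level Yang-Mills S-matrix using complex factorization*, arXiv:0811.3207.

[15] N. Arkani-Hamed, F. Cachazo and J. Kaplan, *What is the simplest quantum field theory?*, arXiv:0808.1446.

[16] W.-M. Chen, Y.-t. Huang and C. Wen, *New fermionic soft theorems for supergravity amplitudes*, arXiv:1412.1809.

[17] F. Cachazo, S. He and E. Y. Yuan, *New double soft emission theorems*, arXiv:1503.04816.

[18] P. Di Vecchia, R. Marotta and M. Mojaza, *Double-soft behavior of the dilaton of spontaneously broken conformal invariance*, arXiv:1705.06175.

[19] Z.-Z. Li, H.-H. Lin and S.-Q. Zhang, *On the symmetry foundation of double soft theorems*, arXiv:1710.00480.

[20] B. Henning, X. Lu, T. Melia and H. Murayama, *Operator bases, S-matrices, and their partition functions*, arXiv:1706.08520.

[21] E. D'Hoker and S. Weinberg, *General effective actions*, hep-ph/9409402.

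[22] G. Goon, K. Hinterbichler, A. Joyce and M. Trodden, *Galileons as Wess-Zumino terms*, arXiv:1203.3191.

[23] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, sections 1.6, 2.1 and 2.2.

[24] R. H. Boels and W. Wormsbecher, *Spontaneously broken conformal invariance in observables*, arXiv:1507.08162.

[25] Y.-t. Huang and C. Wen, *Soft theorems from anomalous symmetries*, arXiv:1509.07840.

[26] P. Di Vecchia, R. Marotta, M. Mojaza and J. Nohle, *New soft theorems for the gravity dilaton and the Nambu-Goldstone dilaton at subsubleading order*, arXiv:1512.03316.

[27] H. Elvang, D. Z. Freedman, L.-Y. Hung, M. Kiermaier, R. C. Myers and S. Theisen, *On renormalization group flows and the a-theorem in 6d*, arXiv:1205.3994.

[28] H. Elvang and T. M. Olson, *RG flows in d dimensions, the dilaton effective action, and the a-theorem*, arXiv:1209.3424.
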